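\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathcal V}

\title{\bf Recurrence of Markov Random Walks and Markov L\'evy Walks.\\ A Fourier Criterion without Sector Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
C\'enac, de Loynes, Offret and Rousselle proved a Chung--Fuchs criterion for aperiodic lattice Markov random walks with a countable internal chain, under a spectral gap and a sector condition on the dominant eigenvalue $\lambda(t)$ of the Fourier operator. We remove the sector condition, the lattice, the aperiodicity and the countability, as well as the Abel limit in the criterion. A stationary ergodic walk in $\mathbb R^d$ with a non-degenerate Nagaev--Guivarc'h expansion is recurrent if and only if $\Re\,(1-\lambda)^{-1}$ is not integrable at the origin. No moment is assumed. For countable chains the spectral gap can be removed too. In that case we also find the optimal moment conditions under which the criterion decides the recurrence of the interpolated Markov L\'evy walk: a first moment for $d\le2$, a logarithmic moment for $d=3$, and none for $d\ge4$.

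\medskip
\noindent{\bf Key words} Markov random walks $\cdot$ Persistent random walks $\cdot$ Fourier and series recurrence criteria $\cdot$ Fourier perturbations $\cdot$ Stationary increments

\medskip
\noindent{\bf Mathematics Subject Classification (2020)} 60G50 $\cdot$ 60J05 $\cdot$ 60G10 $\cdot$ 60K15 $\cdot$ 37A20

{\small\tableofcontents}

\section{Introduction}

Consider a random walk in $\mathbb R^d$ whose i.i.d.\ steps have characteristic function $\psi$, and let $\V$ be a small ball centred at the origin. Chung and Fuchs \cite{CF} showed that the walk is recurrent if and only if
\begin{equation}\label{CF}\sup_{0<r<1}\int_\V\Re\left(\frac1{1-r\psi(t)}\right)dt=\infty .
\end{equation}
That one may simply put $r=1$ is a deeper fact, due to Spitzer \cite{Spitzer} on the lattice and to Ornstein \cite{Ornstein} and Stone \cite{Stone} in general. Neither statement restricts the law of the steps.

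In their work on persistent random walks, C\'enac, de Loynes, Offret and Rousselle \cite[Theorem 2.1]{CLOR} extended \eqref{CF} to lattice steps driven by a countable Markov chain. There $\psi$ is replaced by the dominant eigenvalue $\lambda$ of a Fourier operator. Besides aperiodicity and a spectral gap, they require the sector condition
\begin{equation}\label{sector}
|\Im\lambda(t)|\le \mathrm{const}\cdot\Re(1-\lambda(t)).
\end{equation}
This condition has no counterpart in the classical theorem. It fails for i.i.d.\ steps with a non-zero mean, and for asymmetric steps with Cauchy tails. Our purpose is to prove the criterion in the form of Spitzer, Ornstein and Stone, without \eqref{sector}, and on an arbitrary state space.

\subsection{Markov random walks and Markov L\'evy walks}

Let $\mathcal S$ be a standard Borel space. Let $\{(C_n,X_n)\}$ be a Markov chain on $\mathcal S\times\mathbb R^d$ whose transitions depend only on the first coordinate, called the internal chain. The process
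\[
Z_0=0,\qquad Z_n=X_1+\dots+X_n,
\]
is a Markov Random Walk (MRW). We write $\PP_c$ and $\PP_\nu$ when $C_0=c$ and when $C_0$ has law $\nu$. Throughout, the internal chain has an invariant probability $\pi$, and the stationary sequence $\{(C_n,X_n)\}_{n\ge1}$ is ergodic under $\PP:=\PP_\pi$. Every stationary ergodic sequence fits this description, with its past as internal state.

The associated Markov L\'evy Walk (MLW) travels along the segments $[Z_{n-1},Z_n]$, which we call flights, and $Z$ is its skeleton. The MLW is recurrent when almost surely some ball meets infinitely many flights. A persistent random walk on a comb is an MLW whose flights are its straight runs \cite[Section 1.1]{CLOR}.

\subsection{Overview of the article}

Section \ref{sec:dicho} recalls the dichotomy between recurrence and transience. The main result, Theorem \ref{main}, is stated in Section \ref{sec:fourier}. It assumes only an expansion of $\EE_c[e^{it\cdot Z_n}]$ in $\mathbb L^1(\pi)$, and it contains \cite[Theorem 2.1]{CLOR}.

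Recurrence results for dependent steps usually start from a limit theorem. This is a local limit theorem in Guivarc'h \cite{Gui}, Aaronson and Denker \cite{AD} and Herv\'e and P\`ene \cite{HP2}. It is a weak law or a central limit theorem in Alsmeyer \cite{Als}, Conze \cite{Conze} and Schmidt \cite{Schmidt}. Here, as in \cite{CLOR}, no scaling limit is assumed.

Three points require an argument. First, without \eqref{sector} the imaginary part of $(1-\lambda)^{-1}$ may swamp its real part in the Green function; we control it by positive definiteness in time. Second, Spitzer's removal of the limit in $r$ goes through the potential kernel (see Br\'emont \cite{Bre} for a short account), whereas $\lambda$ need not be a characteristic function; we compare $\lambda(2t)$ with $\lambda(t)$ instead. Third, on a general state space there is no regeneration to turn a divergent series into recurrence; we show that a small set of initial states cannot carry the divergence.

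Section \ref{sec:count} returns to countable chains. Theorem \ref{nogap} removes the spectral gap there. The criterion of \cite{CLOR} is only sufficient for the recurrence of the MLW, since a recurrent MLW may have a transient skeleton \cite{SW,CLOR}. Theorem \ref{mlw} gives the optimal moment conditions under which it is also necessary. We give no criterion for the MLW beyond these conditions, and our examples show that $\lambda$ alone cannot provide one.

Sections \ref{sec:proof1} and \ref{sec:proof2} contain the proofs of Sections \ref{sec:fourier} and \ref{sec:count}.

\section{Recurrence and transience criteria}

\subsection{Dichotomy}\label{sec:dicho}

The following facts are classical, see Berbee \cite{Berbee}. We include the short proof in the form we need.

\begin{prop}[dichotomy]\label{dicho}
Either $\liminf|Z_n|=0$ almost surely, and $Z$ is called recurrent, or $|Z_n|\to\infty$ almost surely, and $Z$ is called transient. In the second case, for every $\varepsilon>0$ there is a measurable $u:\mathcal S\to[0,1]$ such that
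\begin{equation}\label{goodu}
\pi(u)\ge1-\varepsilon\quad\text{and}\quad\sup_{x\in\mathbb R^d}\sum_{n\ge0}\EE\big[u(C_0)\one_{\{|Z_n-x|\le1\}}\big]<\infty .
\end{equation}
\end{prop}

\begin{proof}
Extend the stationary sequence to all integer times. Put $Z_{-n}=-(X_{-n+1}+\dots+X_0)$, and let $N^\pm(r)$ be the number of $n\ge0$ with $|Z_{\pm n}|\le r$. If $B$ has diameter at most $r$, then
\begin{equation}\label{transport}
\sum_{n\ge0}\PP\big(N^\mp(r)\le k,\ Z_{\pm n}\in B\big)\le k .
\end{equation}
Indeed, take the upper signs and shift the $n$th term by $-n$. The sum becomes the expected number of $n\ge0$ such that $Z_{-n}\in-B$ and at most $k$ indices $j\ge n$ satisfy $|Z_{-j}-Z_{-n}|\le r$. Looking at the smallest such $n$, we see that there are at most $k$ of them. The lower signs are symmetric.

Suppose that $N^+(r)<\infty$ with positive probability for some $r>0$. By \eqref{transport}, $|Z_{-n}|\to\infty$ with positive probability, hence almost surely by ergodicity. Applying \eqref{transport} again, $|Z_n|\to\infty$ almost surely. In that case the Markov property shows that $u(C_0)=\PP(N^-(2)\le k\mid C_0)$ satisfies \eqref{goodu} for large $k$.
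\end{proof}

\subsection{A general Fourier criterion}\label{sec:fourier}

For $t\in\mathbb R^d$, the Fourier operator $P_tf(c)=\EE_c[e^{it\cdot Z_1}f(C_1)]$ is a contraction of $\mathbb L^1(\pi)$, and $P_t^n\one(c)=\EE_c[e^{it\cdot Z_n}]$. We denote the norm of $\mathbb L^1(\pi)$ by $\|\cdot\|_1$.

\begin{ass}[Nagaev--Guivarc'h expansion]\label{NG}
On some ball $\V_0$ centred at the origin there are a continuous function $\lambda$, with $\lambda(t)\ne1$ for $t\neq0$, and a measurable map $t\mapsto h_t\in\mathbb L^1(\pi)$, with $h_t\to h_0=\one$ as $t\to0$, such that
\begin{equation}\label{expansion}
\sum_{n\ge0}\varepsilon_n<\infty,\qquad\text{where}\quad\varepsilon_n:=\sup_{t\in\V_0}\big\|P_t^n\one-\lambda(t)^nh_t\big\|_1 .
\end{equation}
\end{ass}

For i.i.d.\ steps this holds with $\lambda=\psi$ and $h_t=\one$, as soon as the steps do not lie in a proper linear subspace.

\begin{theo}[Fourier and series criteria]\label{main}
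Under Assumption \ref{NG}, for every sufficiently small ball $\V$ centred at the origin,
\begin{equation}\label{criterion}
Z\text{ is recurrent}\quad\Longleftrightarrow\quad\int_\V\Re\left(\frac1{1-\lambda(t)}\right)dt=\infty .
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item As $r\uparrow1$, the integral $\int_\V\Re\,(1-r\lambda(t))^{-1}dt$ tends to infinity if $Z$ is recurrent and stays bounded otherwise.
\item Let $a>0$ and let $\nu$ be a probability dominated by a multiple of $\pi$. Then $Z$ is recurrent if and only if $\sum_n\PP_\nu(|Z_n|\le a)=\infty$.
\item If $d\ge2$, then $Z$ is recurrent if and only if $\int_\V|1-\lambda(t)|^{-1}dt=\infty$.
\end{enumerate}
\end{theo}

\begin{rem}
Under \cite[Assumptions 2.1 and 2.2]{CLOR}, Proposition 2.3 of that paper and its proof give $P_t^n=\lambda(t)^nQ_t+E_t^n$ for $n\ge1$ and small $t$, on a Banach space continuously embedded in $\mathbb L^1(\pi)$. Here $\lambda$, $Q_t$ and $E_t$ are continuous in $t$, $Q_0\one=\one$, the spectral radius of $E_0$ is less than one, and $|\lambda(t)|<1$ for $t\ne0$. Thus Assumption \ref{NG} holds with $h_t=Q_t\one$ and with exponentially small $\varepsilon_n$. Points 1 and 2 are then \cite[Theorem 2.1]{CLOR} without its sector condition.
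\end{rem}

\begin{rem}
Assumption \ref{NG} involves neither Harris recurrence nor a mixing coefficient. An expansion of this kind is the usual output of the spectral method, including its Keller--Liverani version \cite{HP1}. It also makes sense for Birkhoff sums: take the transfer operator as the internal kernel, as for the Gibbs--Markov maps of \cite{AD}. This reverses time, which does not affect recurrence by the proof of Proposition \ref{dicho}.
\end{rem}

Point 3 is false for $d=1$, as the walk $Z_n=n$ shows.

\subsection{Countable internal chains}\label{sec:count}

\begin{ass}[countable chain]\label{count}
The set $\mathcal S$ is countable and the internal chain is irreducible and positive recurrent. For some state $o$, with first return time $\sigma$, the law of $Z_\sigma$ under $\PP_o$ is not carried by a proper linear subspace.
\end{ass}

Put $\psi(t)=\EE_o[e^{it\cdot Z_\sigma}]$. The first point below is only the classical criterion applied to the walk observed at the returns to $o$, a standard device \cite{AB}. The second point says that any reasonable branch of eigenvalues can be used, whether or not it is isolated or dominant.

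\begin{theo}[criterion without spectral gap]\label{nogap}
Let Assumption \ref{count} hold and let $\V$ be a sufficiently small ball centred at the origin.
\begin{enumerate}
\item $Z$ is recurrent if and only if $\int_\V\Re\,(1-\psi(t))^{-1}dt=\infty$.
\item Suppose that $P_th_t=\lambda(t)h_t$ for small $t$, where $\lambda$ is measurable and $h_t\to h_0=\one$ in $\mathbb L^1(\pi)$ as $t\to0$. Then \eqref{criterion} holds.
\end{enumerate}
\end{theo}

To pass from the skeleton to the MLW, define for $x\ge0$
\[
\ell_1(x)=\ell_2(x)=1+x,\qquad\ell_3(x)=\log(2+x),\qquad\ell_d(x)=1\quad(d\ge4).
\]

\begin{theo}[necessary and sufficient criterion for the MLW]\label{mlw}
Under Assumption \ref{count}, suppose that $\EE[\ell_d(|X_1|)]<\infty$. Then the MLW is recurrent if and only if $Z$ is, so that the criteria above apply to it.

This moment condition is optimal. Let $d\le3$ and let $Y$ be any positive integer-valued variable with $\EE[\ell_d(Y)]=\infty$. Then there is a recurrent MLW with a transient skeleton for which Assumptions \ref{NG} and \ref{count} hold, $\sigma\le2$, and the law of $|X_1|$ is a mixture of the law of $Y$ and a law with finite mean.
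\end{theo}

Directionally reinforced random walks are transient for $d\ge3$ \cite[Theorem 2]{SW}. Theorem \ref{mlw} shows that with an infinite internal chain the corresponding statement holds for $d\ge4$ but fails for $d=3$.

\section{Proofs of Section \ref{sec:fourier}}\label{sec:proof1}

Let Assumption \ref{NG} hold. We shrink $\V_0$ so that $\|h_t-\one\|_1\le1/2$. Letting $n\to\infty$ in \eqref{expansion}, we get $|\lambda|\le1$ and $\lambda(0)=1$. Write
\[
\Lambda=1-\lambda,\qquad\lambda=(1-\delta)e^{i\alpha},
\]
with $\delta\ge0$ and $\alpha$ close to $0$. Note that $\delta\le\Re\Lambda$ and $|\Lambda|^2\le2\Re\Lambda$. Using \eqref{expansion} for large $n$ and continuity for the remaining ones, we also have
\begin{equation}\label{eta}
\eta(t):=\sup_{n\ge0}\big|\EE[e^{it\cdot Z_n}]-\lambda(t)^n\big|\longrightarrow0\quad\text{as }t\to0 .
\end{equation}
From now on $\V$ is a closed ball centred at the origin, so small that $2\V\subset\V_0$ and that $\eta\le1/100$ and $|\Lambda|\le1/200$ on $2\V$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on the variables $s,t,q,k,u,\varepsilon$ below.

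We first show that $\Lambda$ retains two properties of one minus a characteristic function.

\begin{lem}[approximate additivity]\label{add}
There is $\gamma>0$ such that for $s,t\in\V$,
\begin{equation}\label{addeq}
|\Lambda(s\pm t)|\lesssim|\Lambda(s)|+|\Lambda(t)|,\qquad|\Lambda(2t)-2\Lambda(t)|\lesssim\Re\Lambda(t),\qquad|\Lambda(t)|\gtrsim|t|^\gamma .
\end{equation}
\end{lem}

\begin{proof}
Put $U_n(t)=e^{i(t\cdot Z_n-n\alpha(t))}$. By \eqref{eta}, $\EE|1-U_n(t)|^2\le2(n\delta(t)+1/100)$. Let
\[
\Delta=\delta(s)+\delta(t),\qquad w=\lambda(s\pm t)\,e^{-i(\alpha(s)\pm\alpha(t))}.
\]
Then $w^n$ is within $1/100$ of $\EE[U_n(s)U_n(t)^{\pm1}]$. Hence, whenever $n\Delta\le1/100$,
\[
|1-w^n|\le\tfrac1{100}+\EE|1-U_n(s)|+\EE|1-U_n(t)|\le\tfrac12 .
\]
If $N\Delta\le1/100$, it follows that $|\sum_{n<N}w^n|\ge N/2$, so that $|1-w|\le1/N$. Taking $N$ as large as possible gives $|1-w|\le200\Delta$. Since $|\lambda-e^{i\alpha}|=\delta$, this yields the first inequality. It also yields $|\lambda(2t)-\lambda(t)^2|\lesssim\delta(t)$, and the second inequality follows from $1-\lambda^2=2\Lambda-\Lambda^2$. For the third, iterate $|\Lambda(2t)|\lesssim|\Lambda(t)|$ until the point reaches $\V\setminus\frac12\V$, where $|\Lambda|$ is bounded below.
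\end{proof}

For $q>0$ define
\[
K(q)=\int_\V\frac{q}{(q+|\Lambda|)^2}\,dt,\qquad\Gamma(q)=1+\int_\V\frac{\Re\Lambda}{(q+|\Lambda|)^2}\,dt .
\]
As $q\downarrow0$, the quantity $\Gamma(q)$ increases to $1+\int_\V\Re(1/\Lambda)\,dt$. We shall often use that $|q+\Lambda|^2\ge(q+|\Lambda|)^2/2$.

\begin{lem}[dilation]\label{dil}
For $0<q\le1$,
\begin{equation}\label{dileq}
K(q)\lesssim\Gamma(q)\qquad\text{and}\qquad1+\int_\V\Re\left(\frac1{q+\Lambda}\right)dt\asymp\Gamma(q).
\end{equation}
If $d\ge2$, then also $L(q):=\int_\V(q+|\Lambda|)^{-1}dt\lesssim\Gamma(q)$.
\end{lem}

\begin{proof}
For $t\in\frac12\V$ put $a=|\Lambda(t)|$ and $b=|\Lambda(2t)|/2$. Lemma \ref{add} gives $b-a\lesssim\Re\Lambda(t)$, so by convexity
\[
\frac q{(q+a)^2}\le\frac q{(q+b)^2}+O\left(\frac{q\,\Re\Lambda(t)}{(q+a)^3}\right).
\]
Integrate over $\frac12\V$, and change $2t$ into $t$ in the first term on the right. The set $\V\setminus\frac12\V$ contributes $O(q)$ to $K(q)$. Therefore
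\[
K(q)\le2^{1-d}K(2q)+O(q)+O\left(\int_\V\frac{q\,\Re\Lambda}{(q+|\Lambda|)^3}\,dt\right).
\]
Iterate along $q_j=2^jq$ until $q_j>1$, where $K$ is bounded. Since $\sum_{j\ge0}q_j(q_j+a)^{-3}\lesssim(q+a)^{-2}$, we obtain $K(q)\lesssim\Gamma(q)$. The second estimate in \eqref{dileq} follows from $\Re\,(q+\Lambda)^{-1}=(q+\Re\Lambda)/|q+\Lambda|^2$.

The same comparison for $1/(q+a)$ gives $L(q)\le2^{1-d}L(2q)+O(\Gamma(q))$. As $L(2q)\le L(q)<\infty$, the last claim follows.
\end{proof}

Let $\chi$ be the convolution square of a smooth even probability density, with support in $\V$, and put $\phi(x)=\int\chi(t)e^{it\cdot x}dt$. Then $\chi(0)>0$, $0\le\phi\le1$, and $\phi$ decreases rapidly. By taking the support small enough, we can make $\phi\ge1/2$ on any given ball. Constants may now depend on $\chi$. For measurable $u:\mathcal S\to[0,1]$ set
\[
V_u(q)=\sum_{n\ge0}\frac{\EE[u(C_0)\phi(Z_n)]}{(1+q)^{n+1}},\qquad F_u(t)=\pi(uh_t),\qquad F=F_\one .
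\]
By Assumption \ref{NG},
\begin{equation}\label{Fu}
\big|\EE[u(C_0)e^{it\cdot Z_n}]-F_u(t)\lambda(t)^n\big|\le\varepsilon_n,\qquad|F_u|\le\tfrac32,\qquad|F-1|\le\tfrac12 .
\end{equation}

\begin{lem}[stationary Green function]\label{green}
For $0<q\le1$, one has $1+V_\one(q)\asymp\Gamma(q)$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{phase}
|\Im F(t)|\lesssim\sqrt{\delta(t)}\qquad(t\in\V).
\end{equation}
By stationarity, $n\mapsto\EE[e^{it\cdot Z_n}]$ is positive definite on $\mathbb Z$. By Herglotz's theorem, $\sum_{n\ge0}z^n\EE[e^{it\cdot Z_n}]$ has a non-negative real part for $|z|<1$. Thus \eqref{Fu} gives
\[
\Re F\,\Re w+\Im F\,\Im w\ge-|w|^2\sum_n\varepsilon_n,\qquad\text{where }w=1-z\lambda .
\]
For $\sqrt\delta<\theta\le1/4$, choose $z$ so that $z\lambda=(1-\delta-\theta^2)e^{\pm i\theta}$, with the sign that makes $\Im F\,\Im w\le0$. Then $|z|<1$, $0\le\Re w\le3\theta^2$ and $\theta/2\le|\Im w|\le|w|\le2\theta$. Hence $|\Im F|\lesssim\theta$, which proves \eqref{phase}.

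Next, \eqref{Fu} shows that $V_\one(q)=\int\chi\,\Re\big(F/(q+\Lambda)\big)\,dt+O(1)$. By \eqref{phase},
\[
\frac{|\Im F|}{|q+\Lambda|}\le O\left(\sqrt{\Re\,\frac1{q+\Lambda}}\right)\le\frac14\,\Re\,\frac1{q+\Lambda}+O(1).
\]
Since $1/2\le\Re F\le3/2$, the lemma follows from \eqref{dileq}. For the lower bound, use that $\chi$ is bounded below near the origin and that $1/|\Lambda|$ is bounded away from the origin.
\end{proof}

It remains to show that $V_u$ is small compared with $\Gamma$ when $\pi(u)$ is small. For $d\ge2$ this is immediate from the bound on $L(q)$. For $d=1$ absolute values are too costly, and there is no analogue of \eqref{phase} for $F_u$. We shall cut time into dyadic windows and add to each window a non-negative mirror term that cancels the imaginary part. To do so we must first translate the $k$th window by an independent copy of $Z_k$. The next lemma shows that this costs little. Put
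\[
w_k=\frac{2^{-k}}{(2^{-k}+|\Lambda|)^2},\qquad\text{so that}\quad\int_\V w_k\,dt=K(2^{-k}).
\]

\begin{lem}[almost periods]\label{period}
For all large $k$ there is a Borel set $T_k\subset\mathbb R^d$ such that $\PP(Z_k\in T_k)\ge1/2$ and
\[
\int_\V w_k(t)\,|1-e^{it\cdot y}|\,dt\lesssim k^{-2}\,\Gamma(2^{-k})\qquad(y\in T_k).
\]
\end{lem}

\begin{proof}
Let $s=k^22^{-k}$ and $D_k=\{t\in\V:|\Lambda(t)|\le s\}$. Outside $D_k$ we have $w_k\le4k^{-2}s/(s+|\Lambda|)^2$. By Lemma \ref{dil}, that region contributes $O(k^{-2}\Gamma(2^{-k}))$ for every $y$. Let $\mu_k$ be the probability proportional to $w_k\one_{D_k}\,dt$, and set
\[
\Phi(y)=\int(1-\cos t\cdot y)\,\mu_k(dt),\qquad T_k=\{\Phi\le k^{-4}\}.
\]
For $y\in T_k$, the Cauchy--Schwarz inequality bounds the contribution of $D_k$ by $\sqrt2\,k^{-2}K(2^{-k})$. This proves the estimate.

Let $\tau$, independent of $Z$, be a sum of $k^4$ independent terms. Each term equals $t$, $0$ or $-t$ with probabilities $\frac14,\frac12,\frac14$, where $t$ has law $\mu_k$. The characteristic function of $\tau$ is $(1-\Phi/2)^{k^4}$. By the last inequality of \eqref{addeq}, every subsum has norm $O(k^4s^{1/\gamma})$, which tends to $0$. Halving the sum repeatedly and using the first inequality of \eqref{addeq}, we get $|\Lambda(\tau)|\le k^{O(1)}2^{-k}$. Hence $\eta(\tau)+k|\Lambda(\tau)|\to0$ uniformly, and \eqref{eta} gives
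\[
\EE\big[(1-\Phi(Z_k)/2)^{k^4}\big]=\EE[e^{i\tau\cdot Z_k}]\longrightarrow1 .
\]
The integrand on the left lies in $[0,1]$, and it is at most $e^{-1/2}$ when $Z_k\notin T_k$. Thus $\PP(Z_k\in T_k)\to1$.
\end{proof}

\begin{prop}[small sets of initial states]\label{small}
There is a constant $M$, and for every $\varepsilon>0$ a constant $M_\varepsilon$, such that for all $q=2^{-N}$, $N\ge0$, and all $u$ with $\pi(u)\le\varepsilon$,
\[
V_u(q)\le M\varepsilon\,\Gamma(q)+M_\varepsilon .
\]
\end{prop}

\begin{proof}
{\bf Step 1.} For $k\ge1$ and $n\ge0$ put
\[
b_{k,n}=(1+2^{-k})^{-n-1}-(1+2^{1-k})^{-n-1}\ge0,\qquad f_k(x)=\sum_nb_{k,n}\,\EE[u(C_0)\phi(Z_n-x)]\ge0 .
\]
Then $f_k(0)=V_u(2^{-k})-V_u(2^{1-k})$. Moreover,
\[
g_k:=\sum_nb_{k,n}\lambda^n=\frac1{2^{-k}+\Lambda}-\frac1{2^{1-k}+\Lambda}\quad\text{satisfies}\quad|g_k|\le2w_k .
\]
Let $r_k=\sum_nb_{k,n}\varepsilon_n$ and
\[
\beta_k=k^{-2}+\varepsilon_k+r_k+k\int_\V|\Lambda|w_k\,dt .
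\]
The sequence $(\beta_k)$ is summable. Indeed, $\sum_kr_k\le\sum_n\varepsilon_n$, and the integral decreases exponentially in $k$ because $|\Lambda|w_k\lesssim\min(1,2^{-k}|t|^{-\gamma})$. For $k\le N$, Lemma \ref{dil} gives $\int_\V w_k\,dt\lesssim\Gamma(q)$.

\medskip\noindent
{\bf Step 2.} Let $k\le N$ be large. By \eqref{Fu},
\begin{equation}\label{fk}
f_k(x)=\int\chi(t)\,e^{-it\cdot x}F_u(t)\,g_k(t)\,dt+O(r_k).
\end{equation}
Lemma \ref{period} therefore gives $f_k(0)\le f_k(y)+O(\beta_k\Gamma(q))$ for $y\in T_k$. Let $Z'$ be a copy of $Z$, independent of $(C_0,Z)$. Since $f_k\ge0$,
\begin{equation}\label{smooth}
f_k(0)\le2\,\EE[f_k(Z'_k)]+O(\beta_k\Gamma(q)).
\end{equation}

\medskip\noindent
{\bf Step 3.} By \eqref{Fu} and $|1-\lambda^k|\le k|\Lambda|$, we have
\[
\EE[u(C_0)e^{it\cdot Z_k}]=F_u+O(\varepsilon_k+k|\Lambda|),\qquad\EE[e^{-it\cdot Z_k'}]=\overline F+O(\varepsilon_k+k|\Lambda|).
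\]
Computing as in \eqref{fk}, we obtain
\begin{align*}
\sum_nb_{k,n}\,\EE[u(C_0)\phi(Z_n-Z_k')]&=\int\chi\,F_u\overline F\,g_k\,dt+O(\beta_k\Gamma(q)),\\
\sum_nb_{k,n}\,\EE[u(C_0)\phi(Z_k-Z_n')]&=\int\chi\,F_u\overline F\,\overline{g_k}\,dt+O(\beta_k\Gamma(q)).
\end{align*}
The first sum is $\EE[f_k(Z_k')]$ and the second is non-negative. Adding them and using \eqref{smooth},
\begin{equation}\label{mirror}
f_k(0)\le4\int\chi\,\Re(F_u\overline F)\,\Re g_k\,dt+O(\beta_k\Gamma(q)).
\end{equation}

\medskip\noindent
{\bf Step 4.} Choose a large $k_0$ with $\sum_{k>k_0}\beta_k\le\varepsilon$. Since $V_u(2^{-k_0})\le2^{k_0}$, we may assume that $N>k_0$. Sum \eqref{mirror} over $k_0<k\le N$. The terms $\Re g_k$ telescope, and so
\[
V_u(q)\lesssim2^{k_0}+\varepsilon\,\Gamma(q)+\int_\V|F_u|\;\Re\left(\frac1{q+\Lambda}\right)dt .
\]
Finally, $|F_u(t)|\le\varepsilon+\|h_t-\one\|_1\le2\varepsilon$ on a ball that depends only on $\varepsilon$. Outside this ball, $1/|\Lambda|$ is bounded. We conclude with \eqref{dileq}.
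\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that the integral in \eqref{criterion} is finite, that is, that $\Gamma$ is bounded. By Lemma \ref{green}, $\sum_n\EE[\phi(Z_n)]<\infty$ for every choice of $\chi$. Hence the series in point 2 converges for all $a$ and $\nu$, and $Z$ is transient.

Suppose next that $\Gamma(q)\to\infty$ and that $Z$ is transient. Given $\varepsilon>0$, take $u$ as in \eqref{goodu}. Since $\phi$ decreases rapidly, $V_u$ is bounded. Proposition \ref{small}, applied to $1-u$, gives
\[
\limsup_{N\to\infty}\frac{V_\one(2^{-N})}{\Gamma(2^{-N})}\le M\varepsilon .
\]
For small $\varepsilon$ this contradicts Lemma \ref{green}. Thus $Z$ is recurrent, and the series in point 2 diverges.

This proves \eqref{criterion} and point 2. Point 1 follows from \eqref{dileq}, because $1-r\lambda=r(q+\Lambda)$ with $q=(1-r)/r$. Point 3 follows from the bound on $L(q)$ and from $\Re(1/\Lambda)\le1/|\Lambda|$.
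\end{proof}

\section{Proofs of Section \ref{sec:count}}\label{sec:proof2}

We work under $\PP_o$. Let $W_j$ be the position of $Z$ at the $j$th return to $o$. Then $W$ is a random walk with characteristic function $\psi$. Put $\Psi=1-\psi$ and $G=\sum_{j\ge0}\PP_o(W_j\in\cdot\,)$. By Assumption \ref{count}, the form $t\mapsto\EE_o[(t\cdot Z_\sigma)^2;|Z_\sigma|\le R]$ is positive definite for some $R$, and hence
\begin{equation}\label{quad}
\Re\Psi(t)\gtrsim|t|^2\quad\text{near the origin}.
\end{equation}
In particular, Section \ref{sec:proof1} applies to $W$. If $W$ is transient, the strong Markov property gives $\sup_yG(y+B)<\infty$ for every ball $B$. We also use the cycle formula $\EE_o\sum_{n<\sigma}f(C_n)=\pi(f)\,\EE_o[\sigma]$.

\begin{proof}[Proof of Theorem \ref{nogap}]
If $W$ is recurrent, so is $Z$. Conversely, $W_j$ is independent of the cycle that follows it, so that
\[
\sum_n\PP_o(Z_n\in B)\le\EE_o[\sigma]\,\sup_yG(y+B).
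\]
Thus $Z$ and $W$ have the same type, and point 1 is Theorem \ref{main} for $W$.

For point 2, note that $|\lambda|\le1$ since $P_t$ is a contraction, and that $\lambda(t)\to1$ and $h_t(o)\to1$ as $t\to0$. Define $\Lambda,\delta,\alpha$ as before. For $|z|=1$, the sequence $H_n=z^ne^{it\cdot Z_n}h_t(C_n)$ satisfies $\EE_o[H_{n+1}\mid\text{past}]=z\lambda H_n$. Sum $H_n-H_{n+1}$ over $n<\sigma$, which the cycle formula justifies. This gives
\begin{equation}\label{cycle}
1-\EE_o\big[z^\sigma e^{it\cdot Z_\sigma}\big]=(1-z\lambda(t))\,D(t,z),\qquad D(t,z)=\frac1{h_t(o)}\,\EE_o\sum_{n<\sigma}H_n .
\end{equation}
By the cycle formula and dominated convergence, $D(t,z)\to\EE_o[\sigma]$ as $(t,z)\to(0,1)$. Taking first $z=1$ and then $z=e^{-i\alpha}$ in \eqref{cycle}, we find that for small $t$,
\[
|\Psi|\asymp|\Lambda|\qquad\text{and}\qquad\EE_o[1-\cos(t\cdot Z_\sigma-\alpha\sigma)]\asymp\delta .
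\]
Now $1-\cos(x+y)\le2(1-\cos x)+2(1-\cos y)$. Moreover $|\alpha|\lesssim|\Psi|$ and $\delta\le\Re\Lambda\le\delta+\alpha^2$. With $\omega(s)=\EE_o[\min(1,s\sigma)^2]$, it follows that
\begin{equation}\label{compare}
\Re\Psi\lesssim\Re\Lambda+\omega(|\Psi|),\qquad\Re\Lambda\lesssim\Re\Psi+\omega(|\Psi|).
\end{equation}

Let $K_\Psi$, $\Gamma_\Psi$ and $\Gamma_\Lambda$ be the quantities of Section \ref{sec:proof1} built from the indicated function. Fix $0<q\le1$ and put $v=\max(q,1/\sigma)$. Since $\min(1,s\sigma)\le2s/(s+1/\sigma)$, we have $\min(1,s\sigma)/(q+s)\le2/(v+s)$. Lemma \ref{dil} for $W$ then gives, for every $m\ge1$,
\[
\int_\V\frac{\omega(|\Psi|)}{(q+|\Psi|)^2}\,dt\le4\,\EE_o[\sigma K_\Psi(v)]\lesssim\EE_o[\sigma;\sigma>m]\,\Gamma_\Psi(q)+\EE_o[\sigma]\,\Gamma_\Psi(1/m).
\]
The implied constant does not depend on $m$. Insert this in \eqref{compare}, with $m$ so large that the first term on the right can be absorbed. We obtain $\Gamma_\Psi(q)\asymp\Gamma_\Lambda(q)$. Letting $q\downarrow0$ reduces point 2 to point 1.
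\end{proof}

\begin{proof}[Proof of Theorem \ref{mlw}]
{\bf Step 1: the criterion.} If $Z$ is recurrent, so is the MLW. Assume that $Z$ is transient. Fix a ball $B$ centred at the origin and put $\Theta(x)=\sup_yG(y+[0,x]+B)$. Conditioning on each cycle in turn, we see that the expected number of flights that meet $B$ is at most
\[
\EE_o\sum_{n=1}^\sigma\Theta(X_n)=\EE_o[\sigma]\;\EE[\Theta(X_1)].
\]
It is therefore enough to prove that $\Theta(x)\lesssim\ell_d(|x|)$. For $d\le2$, cover the segment by unit balls.

For $d\ge3$, take $\chi$ and $\phi$ as in Section \ref{sec:proof1}. We require $\phi\ge1/2$ within distance one of $B$, and that $\chi$ be supported where $|t|\le1$ and \eqref{quad} holds. Write $x=|x|e$ with $|e|=1$, and put $m=2\lceil|x|\rceil+2$. The indicator of $y+[0,x]+B$ is at most
\[
z\longmapsto4\sum_{|j|\le m}(1-|j|/m)\,\phi(z-y-je).
\]
Integrate this against $\sum_jr^j\PP_o(W_j\in\cdot\,)$ and let $r\uparrow1$. Using $|1-r\psi|\ge r\,\Re\Psi$ and the usual bound on the Fej\'er kernel, we get
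\[
\Theta(x)\lesssim\int_{|t|\le1}\frac m{1+m^2(t\cdot e)^2}\,\frac{dt}{|t|^2}.
\]
At fixed $s=t\cdot e$, the integral of $|t|^{-2}$ over the other coordinates is $O(\log(2/|s|))$ if $d=3$, and $O(1)$ if $d\ge4$. The required bound follows.

\medskip\noindent
{\bf Step 2: the model for optimality.} Let $\zeta$ be an integrable step in $\mathbb Z^d$, chosen below. It will generate a transient walk and will not lie in a proper linear subspace. Take $\mathcal S=\{o\}\cup\{1,2,\dots\}$. From $o$, with probability $1/2$ the walker makes a flight distributed as $\zeta$ and stays in state $o$. With probability $\frac12\PP(Y=y)$ it makes the flight $ye_1$ and moves to state $y$. From state $y$ it makes the flight $-ye_1$ and returns to $o$.

Then $W$ is a lazy version of the walk with step $\zeta$. So Assumption \ref{count} holds, $Z$ is transient, and $G$ is twice the Green function $G^\zeta$ of that walk. Let $\widehat\zeta$ be the characteristic function of $\zeta$. The numbers $a_n=P_t^n\one(o)$ satisfy
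\[
2a_n=\widehat\zeta(t)\,a_{n-1}+a_{n-2}\quad(n\ge2),\qquad P_t^n\one(y)=e^{-it_1y}a_{n-1}\quad(n\ge1).
\]
At $t=0$ the characteristic roots are $1$ and $-1/2$. Hence Assumption \ref{NG} holds, where $\lambda(t)$ is the root of $2\lambda^2=\widehat\zeta(t)\lambda+1$ close to $1$. Observe that $\lambda$ does not depend on the law of $Y$.

Put $f(-ie_1)=\frac12\PP(Y\ge i)$ for integers $i\ge0$, and $f=0$ elsewhere. A cycle started at $x$ passes through the origin with probability at least $f(x)$. By the conditional Borel--Cantelli lemma and the Hewitt--Savage law, it is enough to show that $\sum_jf(W_j)=\infty$ with positive probability.

For $d=1$ take $\zeta=-1$. Then $f(W_j)\ge\frac12\PP(Y\ge j)$, and the series diverges.

For $d=2,3$ we shall take $\zeta$ symmetric, with
\begin{equation}\label{div}
\sum_{i\ge0}\PP(Y\ge i)\,G^\zeta(ie_1)=\infty .
\end{equation}
Let us check that this suffices, by the second moment method of \cite{KS}. Put $\Sigma_N=\sum_{j\le N}f(W_j)$ and $m_N=\EE_o[\Sigma_N]$, so that $m_N\to\infty$. The function $f$ is a mixture of indicators of the sets $I=\{0,-e_1,\dots,-ye_1\}$. From any starting point, the expected time spent in $I$ up to time $N$ is at most that spent in $I-I=I\cup(-I)$ from the origin. By symmetry, the latter is at most twice the expected time spent in $I$ from the origin. Therefore $\EE_o[\Sigma_N^2]\le4m_N^2$, and the Paley--Zygmund inequality gives $\PP_o(\Sigma_\infty=\infty)\ge1/16$.

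\medskip\noindent
{\bf Step 3: the choice of $\zeta$.} For $d=3$ take a simple random walk step. Then $G^\zeta(ie_1)\gtrsim1/(1+i)$ by \cite[Section 26]{Spitzer}, and \eqref{div} follows from $\EE[\log(2+Y)]=\infty$.

For $d=2$, let $R$ be a planar simple random walk and put $G_s(x)=\sum_n(1+s)^{-n-1}\PP(R_n=x)$. By recurrence, $G_s(x)/G_s(0)\to1$ as $s\downarrow0$. Since $\EE[Y]=\infty$, for each $j\ge1$ we can choose $s_j>0$ such that
\[
\sum_{i\ge0}\PP(Y\ge i)\,G_{s_j}(ie_1)\ge4^jG_{s_j}(0).
\]
Define
\[
u_n=\kappa\Big((n+1)^{-1/4}+\sum_{j\ge1}\frac{2^{-j}}{G_{s_j}(0)}\,(1+s_j)^{-n-1}\Big),
\]
with $\kappa>0$ such that $u_0=1$. This sequence is non-increasing and log-convex. By Kaluza's theorem \cite{Kaluza}, every such sequence is the renewal sequence of a variable $T$ with values in $\{1,2,\dots\}\cup\{\infty\}$. The identity $\sum_{k\le n}u_k\PP(T>n-k)=1$ gives $\PP(T>n)\lesssim n^{-3/4}$.

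Take $\zeta=R_T$, with $T$ independent of $R$. Then $\zeta$ is symmetric, $\EE|\zeta|\le\EE\sqrt T<\infty$, and $\zeta$ charges the four unit vectors because $\PP(T=1)=u_1>0$. Its Green function is $G^\zeta(x)=\sum_nu_n\PP(R_n=x)$. Hence
\[
G^\zeta(0)\lesssim\sum_n(n+1)^{-5/4}+\sum_j2^{-j}<\infty,
\]
whereas the series \eqref{div} is at least $\kappa2^j$ for every $j$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF} K.~L. Chung and W.~H.~J. Fuchs. On the distribution of values of sums of random variables. {\em Mem. Amer. Math. Soc.}, 6, 1951.

\bibitem{Spitzer} F. Spitzer. {\em Principles of Random Walk}. Second edition, Springer, 1976.

\bibitem{Ornstein} D.~S. Ornstein. Random walks. I. {\em Trans. Amer. Math. Soc.}, 138:1--43, 1969.

\bibitem{Stone} C.~J. Stone. On the potential operator for one-dimensional recurrent random walks. {\em Trans. Amer. Math. Soc.}, 136:413--426, 1969.

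\bibitem{CLOR} P. C\'enac, B. de Loynes, Y. Offret and A. Rousselle. Recurrence of multidimensional persistent random walks. Fourier and series criteria. arXiv:1712.02999, 2017. Statement numbers refer to this preprint.

\bibitem{Gui} Y. Guivarc'h. Application d'un th\'eor\`eme limite local \`a la transience et \`a la r\'ecurrence de marches de Markov. In {\em Th\'eorie du potentiel}, Lecture Notes in Math. 1096, 301--332. Springer, 1984.

\bibitem{AD} J. Aaronson and M. Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps. {\em Stoch. Dyn.}, 1:193--237, 2001.

\bibitem{HP2} L. Herv\'e and F. P\`ene. On the recurrence set of planar Markov random walks. {\em J. Theoret. Probab.}, 26:169--197, 2013.

\bibitem{Als} G. Alsmeyer. Recurrence theorems for Markov random walks. {\em Probab. Math. Statist.}, 21:123--134, 2001.

\bibitem{Conze} J.-P. Conze. Sur un crit\`ere de r\'ecurrence en dimension 2 pour les marches stationnaires, applications. {\em Ergodic Theory Dynam. Systems}, 19:1233--1245, 1999.

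\bibitem{Schmidt} K. Schmidt. On joint recurrence. {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 327:837--842, 1998.

\bibitem{Bre} J. Br\'emont. On homogeneous and oscillating random walks on the integers. arXiv:2110.07215, 2021.

\bibitem{SW} R. Siegmund-Schultze and H. von Weizs\"acker. Level crossing probabilities II: polygonal recurrence of multidimensional random walks. {\em Adv. Math.}, 208:680--698, 2007.

\bibitem{Berbee} H. Berbee. Recurrence and transience for random walks with stationary increments. {\em Z. Wahrsch. Verw. Gebiete}, 56:531--536, 1981.

\bibitem{HP1} L. Herv\'e and F. P\`ene. The Nagaev--Guivarc'h method via the Keller--Liverani theorem. {\em Bull. Soc. Math. France}, 138:415--489, 2010.

\bibitem{AB} G. Alsmeyer and F. Buckmann. Fluctuation theory for Markov random walks. arXiv:1608.08377, 2016.

\bibitem{KS} S. Kochen and C. Stone. A note on the Borel--Cantelli lemma. {\em Illinois J. Math.}, 8:248--251, 1964.

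\bibitem{Kaluza} T. Kaluza. \"Uber die Koeffizienten reziproker Potenzreihen. {\em Math. Z.}, 28:161--170, 1928.

\end{thebibliography}

\end{document}
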